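\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{MThm}{Main Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Which spines of Heegaard splittings are locally unknotted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson proved that the spines of strongly irreducible Heegaard splittings are
locally unknotted. We show that every Heegaard splitting of a closed,
orientable, irreducible 3-manifold other than $S^3$ has a locally unknotted
spine, and that all of its spines are locally unknotted only if it is strongly
irreducible. In the remaining manifolds every spine is locally knotted. We also
characterize the locally unknotted spines in terms of planar surfaces in their
complements.
\end{abstract}

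\maketitle

\section{Introduction}
\label{introsect}

This paper determines when the spine of a Heegaard splitting meets every ball
in a simple way.

Scharlemann~\cite{schar:local} described how a strongly irreducible Heegaard
surface can meet a ball. Versions for handlebodies and for knot exteriors were
given by Jones and Scharlemann~\cite{js} and by Kobayashi and
Rieck~\cite{kr:local}. Johnson~\cite{johnson} considered the spine in place of
the surface. He proved that every spine of a strongly irreducible splitting is
locally unknotted, and he constructed a locally knotted spine for a
stabilization of such a splitting. This leaves open what happens for
unstabilized, weakly reducible splittings, and whether a weakly reducible
splitting can have a locally unknotted spine at all. We will answer both
questions for every splitting.

We first recall the definitions from~\cite{johnson}. Throughout, $M$ is a
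closed, connected, orientable 3-manifold and $(\Sigma,H_1,H_2)$ is a Heegaard
splitting of $M$ of positive genus. The splitting is \textit{weakly reducible}
if $H_1$ and $H_2$ contain disjoint essential disks, and \textit{strongly
irreducible} otherwise. A \textit{spine} of $\Sigma$ is a graph $K=K_1\cup K_2$
such that $H_i$ is a regular neighborhood of $K_i$. Spines have no valence-one
vertices. All surfaces, including the boundaries of balls, are transverse to
$K$ and miss its vertices. We write $I=[0,1]$, and $\partial C$ for the set of
valence-one vertices of a graph $C$.

\begin{Def}
A graph $T$ properly embedded in a ball $B$ is \textit{unknotted} if
$T=T\times\{0\}$ extends to an embedding of $T\times I$ in $B$ which takes
$(T\times\{1\})\cup(\partial T\times I)$ into $\partial B$.
\end{Def}

\begin{Def}
Let $S\subset M$ be a sphere. Let $C\subset K$ be a connected graph cut off from
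$K$ at finitely many points in the interiors of edges. A \textit{cone} on $S$ is
an embedding of $C\times I$ in $M$ which meets $K$ exactly in $C=C\times\{0\}$,
whose \textit{base} $(C\times\{1\})\cup(\partial C\times I)$ lies in $S$, and
which lies on one side of $S$ near its base. If $S$ is the boundary of a ball
$B$, the cone is a \textit{trivial cone} for $B$ when that side is the outside of
$B$, and an \textit{inner cone} when it is the inside.
\end{Def}

Away from its base, a cone is allowed to cross $S$. We also allow $C=K_i$, in
which case $\partial C$ is empty.

\begin{Def}
The spine $K$ is \textit{locally unknotted} if $K\cap B$ is unknotted in $B$ for
every ball $B\subset M$ that has no trivial cone. If not, $K$ is
\textit{locally knotted}.
\end{Def}

One more definition is needed to state the result.

\begin{Def}
A sphere $S\subset M$ is \textit{$K$-essential} if it meets both $K_1$ and $K_2$
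and $S\setminus K$ is incompressible (equivalently, $\pi_1$-injective) in
$M\setminus K$.
\end{Def}

A $K$-essential sphere may well bound a ball in $M$. Our result is the
following.

\begin{MThm}
Let $(\Sigma,H_1,H_2)$ be a positive-genus Heegaard splitting of $M$. If
$M=S^3$ then every spine of $\Sigma$ is locally knotted. If $M\neq S^3$ then:
\begin{enumerate}
\item A spine $K$ of $\Sigma$ is locally unknotted if and only if there is no
$K$-essential sphere.
\item Every spine of $\Sigma$ is locally unknotted if and only if $\Sigma$ is
strongly irreducible.
\item Some spine of $\Sigma$ is locally unknotted if and only if $M$ is
irreducible.
\end{enumerate}
\end{MThm}

The ``if'' direction of (2) is Johnson's theorem. (The genus-one splitting of
$S^3$, which is the exceptional case of \cite[Proposition 3.1]{johnson}, has to
be excluded from that theorem as well.)

We prove (1) in Section~\ref{conesect}. In Section~\ref{tripodsect} we use a pair
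of disjoint disks to build a locally knotted spine. The main work is in (3).
Section~\ref{twistsect} applies Hatcher's theorem on boundary
slopes~\cite{hatcher} to keep $K$-essential spheres away from a chosen link. In
Section~\ref{amalgsect} we combine this with the untelescoping of Scharlemann and
Thompson~\cite{st} to construct a spine with no essential sphere. The final
section collects these results.

Together, (2) and (3) show that a weakly reducible splitting of an irreducible
manifold other than $S^3$ always has spines of both kinds. This holds however
many times the splitting has been stabilized. Thus local unknottedness of all
spines characterizes strong irreducibility, while local unknottedness of one
spine puts no restriction on the splitting.

\section{Cones and essential spheres}
\label{conesect}

Let $K$ be a spine of $\Sigma$. We will use the following facts freely. The
manifold $M\setminus K\cong\Sigma\times\mathbf{R}$ is irreducible. The meridian of
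each edge of $K$ is non-trivial in $\pi_1(M\setminus K)$. The complement of either
$K_i$ is an open handlebody which deformation retracts to the other. Finally, a
connected, two-sided, incompressible surface in a product $F\times I$ whose
boundary is non-empty and lies in $F\times\{0\}$ is parallel into $F\times\{0\}$
\cite[Corollary 3.2]{wald:large}.

\begin{Lem}
\label{conelem}
Let $C\times I$ be a cone on a sphere $S$.
\begin{enumerate}
\item If $D\subset S$ is a disk disjoint from $K$, then an isotopy which fixes $K$
and preserves $S$ moves the base of the cone off $D$.
\item If $C$ is a tree, then there is a disk $D\subset S$ with
$D\cap K=\partial C$ whose boundary is null-homotopic in $M\setminus K$.
\item If $C\times I$ is a trivial cone for a ball $B$, then there is a ball $B^+$
with $K\cap B^+=(K\cap B)\cup C$ and
$K\cap\partial B^+=(K\cap\partial B)\setminus C$.
\end{enumerate}
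\end{Lem}

\begin{proof}
For (1), choose a small disk in $D$ that misses the base and expand it until it
covers $D$.

For (2), take a regular neighborhood of $C\times I$, staying on the given side of
$S$ near the base. It is a ball. Its boundary is the union of a neighborhood $D$
of the base in $S$ and a disk disjoint from $K$.

For (3), isotope $C$ across $C\times I$ to the base, keeping the rest of $K$ fixed,
and then push it slightly into $B$. The inverse of this ambient isotopy takes $B$
to the required ball.
\end{proof}

\begin{Lem}
\label{forestlem}
If $T=K\cap B$ is unknotted in $B$, then $T$ is a forest and $\pi_1(B\setminus T)$
is free.
\end{Lem}

\begin{proof}
The complex $T\times I$ collapses into $\partial B$, so the complement in $B$ of a
regular neighborhood of $\partial B\cup(T\times I)$ is a ball $B'$ disjoint from
$K$. Suppose $T$ contains a cycle, say in $K_1$. Pushing the cycle away from
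$T\times I$ moves it into $B'$ without crossing $K_2$. This is impossible because
the cycle is non-trivial in $\pi_1(M\setminus K_2)$.

Thus $T$ is a forest. For each component $C$ of $T$, a regular neighborhood of
$C\times I$ is cut off from $B$ by a disk, and the complement of $C$ in it is
homotopy equivalent to a punctured sphere. Hence $\pi_1(B\setminus T)$ is a free
product of free groups.
\end{proof}

\begin{Lem}
\label{cyclelem}
If a cycle of $K$ is contained in a ball, then $K$ is locally knotted. In
particular, every spine in $S^3$ is locally knotted.
\end{Lem}

\begin{proof}
Among the balls containing a cycle of $K$, choose $B$ with $|K\cap\partial B|$
minimal. If $M=S^3$, choose $B$ to contain all of $K$. By Lemma~\ref{forestlem},
$K\cap B$ is knotted.

Suppose $C\times I$ is a trivial cone for $B$. By Lemma~\ref{conelem}(3) and
minimality, $\partial C$ is empty. Say $C=K_1$. Then $K_1$ lies in the ball $B^+$.
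Since $\partial B^+$ also bounds a ball in $M\setminus K_1$, we have $M=S^3$. But
now $\partial B$ misses $K_2$, and the cone homotopes $K_1$ into this sphere within
$M\setminus K_2$. This is impossible, so $B$ has no trivial cone.
\end{proof}

\begin{Prop}
\label{knottedprop}
If there is a $K$-essential sphere, then $K$ is locally knotted.
\end{Prop}

\begin{proof}
By Lemma~\ref{cyclelem}, we may assume that no cycle of $K$ lies in a ball. Let
$S$ be $K$-essential, let $P=S\setminus K$, and let $S\times I$ be a product
neighborhood that meets $K$ in $(S\cap K)\times I$. Take a vertical arc in
$P\times I$ and tie a trefoil in it, inside a small ball that misses $K$. Let $B$
be the exterior of this arc in $S\times I$. By the light bulb trick, $B$ is a
ball.

The group $\pi_1(B\setminus K)$ is the amalgamated product of a free group and the
trefoil group along an infinite cyclic subgroup. It is therefore not free, and
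$K\cap B$ is knotted by Lemma~\ref{forestlem}.

Suppose $C\times I$ is a trivial cone for $B$, say with $C\subset K_1$. The graph
$(K\cap B)\cup C$ lies in a ball by Lemma~\ref{conelem}(3), so it has no cycles.
In particular $C$ is a tree. Let $D\subset\partial B$ be the disk from
Lemma~\ref{conelem}(2). Since $P$ is $\pi_1$-injective, $\partial D$ is
null-homotopic in $P\times I$.

The class of $\partial D$ in $H_1(P\times I)=H_1(P)$ is a signed sum of meridians,
with one term for each point of $\partial C$. The meridians at the points of
$S\cap K_1$ are linearly independent in $H_1(P)$, because $S$ also meets $K_2$.
The terms must therefore cancel in pairs, so $\partial C$ contains both ends of an
arc $\{p\}\times I$ of $K\cap B$. The path in $C$ between these two points starts
outside $B$, so its union with $\{p\}\times I$ contains a cycle. This
contradiction shows that $B$ has no trivial cone.
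\end{proof}

\begin{Prop}
\label{unknottedprop}
If $M\neq S^3$ and there is no $K$-essential sphere, then $M$ is irreducible and
$K$ is locally unknotted.
\end{Prop}

\begin{proof}
Suppose some sphere $S$ does not bound a ball, and choose one with $|S\cap K|$
minimal. Then $S\setminus K$ is incompressible. Also $S$ meets both $K_1$ and
$K_2$, because handlebodies are irreducible. Thus $S$ is $K$-essential, a
contradiction. So $M$ is irreducible.

Let $B$ be a ball and let $S=\partial B$. Since $M\neq S^3$, no other ball has
boundary $S$. If $S$ misses $K$ then it bounds a ball in $M\setminus K$, so
$K\cap B$ is empty. When $S$ meets $K$, we will prove the following by induction
on $|S\cap K|$:
\begin{enumerate}
\item[(a)] $B$ has an inner cone.
\item[(b)] If $B$ has no trivial cone then $K\cap B$ is unknotted.
\end{enumerate}

Suppose $S\setminus K$ is incompressible. Then $S$ meets only one $K_i$, and its
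intersection with the exterior of $K$ is parallel to a planar subsurface of
$\partial N(K_i)$ bounded by meridians. Thus $S$ bounds a regular neighborhood of
a tree cut off from $K_i$. This neighborhood is $B$, so (a) and (b) hold.

Otherwise let $D$ be a compressing disk for $S\setminus K$. Its boundary cuts $S$
into disks $S_1$ and $S_2$. Each sphere $S_j\cup D$ meets $K$, in fewer points than
$S$ does. By Lemma~\ref{conelem}(1), a cone on $S_j\cup D$ can be moved so that its
base lies in $S_j$. It is then a cone on $S$.

If $D$ lies in $B$, it cuts $B$ into balls $B_1$ and $B_2$. An inner cone for $B_1$
gives one for $B$. If $B$ has no trivial cone then neither does $B_1$ or $B_2$, so
each $K\cap B_j$ is unknotted in $B_j$. After moving the bases of the two products
off $D$, we see that $K\cap B$ is unknotted in $B$.

If $D$ lies outside $B$, it cuts $\overline{M\setminus B}$ into pieces $O_1$ and
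$O_2$ with $\partial O_j=S_j\cup D$. Either $O_1$ or $B\cup O_2$ is a ball, and in
the second case $O_2$ is a ball. So we may assume that $O_1$ is a ball. Then
$B\cup O_1$ is a ball with boundary $S_2\cup D$, and an inner cone for it gives an
inner cone for $B$. An inner cone for $O_1$ gives a trivial cone for $B$, so (b)
holds vacuously.
\end{proof}

We end this section with the surgery that will be used to simplify essential
spheres.

\begin{Lem}
\label{surgerylem}
Let $S$ be $K$-essential and let $D$ be a disk with $D\cap S=\partial D$. Suppose
$D$ misses $K$ or meets it in a single interior point. Then one of the two spheres
obtained by surgery on $S$ along $D$ is $K$-essential.
\end{Lem}

\begin{proof}
Let $S_1$ and $S_2$ be the disks into which $\partial D$ cuts $S$. If $D$ misses $K$
then so does one of them, say $S_2$, and $S_1\cup D$ is isotopic to $S$ by an
isotopy that fixes $K$.

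If $D$ meets $K$ once then $\partial D$ is non-trivial in $\pi_1(M\setminus K)$.
Hence each $S_j\setminus K$ is $\pi_1$-injective in $S\setminus K$, and so in
$M\setminus K$. It is a deformation retract of $(S_j\cup D)\setminus K$. Say $D$
meets $K_1$. Some $S_j$ meets $K_2$, and for this $j$ the sphere $S_j\cup D$ is
$K$-essential.
\end{proof}

\section{A knotted tripod}
\label{tripodsect}

\begin{Prop}
\label{tripodprop}
A weakly reducible Heegaard splitting of genus at least two has a locally knotted
spine.
\end{Prop}

\begin{proof}
Let $D\subset H_1$ and $E\subset H_2$ be disjoint essential disks. If $D$ separates
$H_1$, replace it by a non-separating disk on the side that does not contain
$\partial E$. Then do the same for $E$. Thus we may assume that both disks are
non-separating.

Let $D_1\cup D_2$ be the frontier in $H_1$ of a product neighborhood $N(D)$, and
let $m_j=\partial D_j$. In $\Sigma\setminus N(D)$, the loop $\partial E$ either does
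not separate or separates $m_1$ from $m_2$. In both cases this surface contains an
arc $\alpha$ from $m_1$ to $m_2$ that crosses $\partial E$ once. A regular
neighborhood $R$ of $m_1\cup\alpha\cup\partial E\cup m_2$ in this surface is a
four-holed sphere. The loop $\partial E$ cuts $R$ into two pairs of pants, with
$m_1$ in one and $m_2$ in the other.

Let $X\subset H_2$ be the union of a collar $R\times I$ and a neighborhood of $E$.
Then $X$ is the exterior of a trivial two-string tangle in a ball. The surface $R$
is the punctured boundary of that ball, the disk $E$ separates the strings, and
$m_1$, $m_2$ are meridians of different strings.

Give $\partial E$ the slope $1/0$ in $R$. The slopes $1/0$, $1/3$ and $2/3$ realize
the three ways of dividing $\partial R$ into two pairs. Thus a loop $m_3$ of slope
$1/3$ or $2/3$ cobounds a pair of pants $Y\subset R$ with $m_1$ and $m_2$. Attaching
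a 2-handle to $X$ along $m_3$ produces the exterior of the two-bridge knot of that
slope, which is a trefoil.

Let $Z$ be a regular neighborhood of $D_1\cup Y\cup D_2$ in
$\overline{H_1\setminus N(D)}$. It is a ball bounded by $Y$, $D_1$, $D_2$ and a disk
$D_3$ with boundary $m_3$. The disk $D_3$ cuts off the solid torus $Z\cup N(D)$ from
$H_1$, so it is essential. We can therefore choose a spine $K_1$ that meets $Z$ in
an unknotted tripod with one end in each $D_j$. Choose a spine $K_2$ that meets $X$
in a single arc, dual to $E$.

Let $B=X\cup Z$. It is obtained from $X$ by attaching 2-handles along $m_1$ and
$m_2$, which fills in the two strings, so $B$ is a ball. Let $\gamma$ be the arc in
the tripod from $D_1$ to $D_2$. The exterior of $\gamma$ in $B$ is $X$ with a
2-handle attached along $m_3$, so it is a trefoil exterior. Thus $\gamma$ is not
parallel into $\partial B$, and $K\cap B$ is knotted.

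If $B$ has no trivial cone, we are done. Suppose $C\times I$ is a trivial cone.
Either $C$ contains a cycle or it is a tree with at least two ends. Since
$K_1\cap B$ and $K_2\cap B$ are both connected, $(K\cap B)\cup C$ contains a cycle
in either case. Then $K$ is locally knotted by Lemmas~\ref{conelem}(3)
and~\ref{cyclelem}.
\end{proof}

\section{Twisting along disks}
\label{twistsect}

We will use Hatcher's theorem on boundary curves in the following form, which is
what the proof in~\cite{hatcher} establishes. The families in the statement
consist of the surfaces carried with positive weights by the branched surfaces of
Floyd and Oertel~\cite{fo}.

\begin{Thm}[Hatcher]
\label{hatcherthm}
Let $X$ be a compact, orientable, irreducible 3-manifold whose boundary is a union
of tori. The two-sided, incompressible, $\partial$-incompressible surfaces in $X$
fall into finitely many families with the following property. The boundaries of
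the surfaces in a family can be oriented so that the boundary loops of each surface
on each torus are coherently oriented, and so that $\partial P\cdot\partial P'=0$
in $\partial X$ for any two members $P$, $P'$.
\end{Thm}

Let $K$ be a spine and let $D_1,\dots,D_r$ be disjoint disks in $M$ whose
boundaries form a link $L$ disjoint from $K$. For $n\in\mathbf{Z}^r$, let $K(n)$ be
the graph obtained by putting $n_k$ full twists in the strands of $K$ that pass
through $D_k$, for each $k$. Assume that every $K(n)$ is a spine of a Heegaard
splitting.

\begin{Prop}
\label{twistprop}
There is an $n\in\mathbf{Z}^r$ such that if a $K(n)$-essential sphere exists, then
there is one disjoint from $L$.
\end{Prop}

\begin{proof}
Let $X$ be the exterior of $K\cup L$. On the torus $T_k$ around $\partial D_k$, let
$\mu_k$ be the meridian and $\lambda_k$ the longitude determined by $D_k$. Twisting
along the disks identifies the exterior of $K(n)\cup L$ with $X$. Meridians of edges
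go to meridians of edges and, with suitable orientations, the meridian of
$\partial D_k$ goes to $\mu_k+n_k\lambda_k$.

Call $n$ \textit{bad} if $K(n)$-essential spheres exist and they all meet $L$. For
such an $n$, choose a $K(n)$-essential sphere $S$ with $|S\cap L|$ minimal. It gives
a planar surface $P_n\subset X$. The boundary of a compressing disk for $P_n$ would
bound a disk in $S\setminus K(n)$ that meets $L$, and exchanging the two disks would
reduce $|S\cap L|$. So $P_n$ is incompressible.

In order to apply Theorem~\ref{hatcherthm}, we change $X$ in a way that does not
depend on $n$. The surface $\partial N(K)$ is a union of annuli around the edges and
planar surfaces around the vertices, and $P_n$ meets only the annuli. Double $X$
along the planar surfaces. The double has toroidal boundary. The planar surfaces
are $\pi_1$-injective in $M\setminus K$, hence in $X$, so $P_n$ is incompressible in
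the double.

Next cut the double along a fixed finite collection of spheres and cap off with
balls, so that every component of the result is irreducible. Disk exchanges move
$P_n$ off these spheres without affecting its boundary or its incompressibility. A
connected, two-sided, incompressible surface in an irreducible manifold with
toroidal boundary is either $\partial$-incompressible or a boundary parallel
annulus. Since $P_n$ meets at least two boundary tori, it is
$\partial$-incompressible.

Thus the surfaces $P_n$ fall into finitely many families as in
Theorem~\ref{hatcherthm}. Fix one family. Let
$\Omega=H_1(T_1\cup\dots\cup T_r;\mathbf{R})$ with its intersection form. The part
of $\partial P_n$ on these tori has class
\[
w_n=\sum_k e_k(\mu_k+n_k\lambda_k)\in\Omega,
\]
where $|e_k|$ is the number of loops on $T_k$. In particular $w_n\neq0$. All the
other boundary loops are meridians of edges, and these contribute nothing to
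intersection numbers. So $w_n\cdot w_{n'}=0$ within the family, and these classes
lie in a Lagrangian subspace $A\subset\Omega$.

Let $d(n)$ be the determinant of the $r$ vectors $\mu_k+n_k\lambda_k$ with respect
to a fixed basis of the $r$-dimensional space $\Omega/A$. This is a polynomial in
$n$ which vanishes whenever $P_n$ belongs to the family. Its coefficients are the
determinants obtained by choosing one of $\mu_k$, $\lambda_k$ for each $k$.

A standard argument in symplectic linear algebra shows that one of these is
non-zero. Let $J$ be a maximal set of indices such that the $\mu_k$ with $k\in J$
are independent modulo $A$. Suppose
\[
v=\sum_{k\in J}c_k\mu_k+\sum_{k\notin J}c_k\lambda_k\in A.
\]
For each $l\notin J$, the subspace $A$ contains a vector
$\mu_l+\sum_{k\in J}b_k\mu_k$. Pairing it with $v$ gives $c_l=0$. The remaining
$c_k$ then vanish by the choice of $J$. Thus $d$ is not the zero polynomial.

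Every bad $n$ is therefore a root of the product of finitely many non-zero
polynomials. Some point of $\mathbf{Z}^r$ is not a root.
\end{proof}

\section{How a sphere intersects an amalgamated splitting}
\label{amalgsect}

This section is devoted to the following result.

\begin{Prop}
\label{existprop}
If $M$ is irreducible and $M\neq S^3$, then $\Sigma$ has a spine $K$ for which
there is no $K$-essential sphere.
\end{Prop}

We will build a spine inside a handlebody $U\subset M$ and twist it along meridian
disks of $U$. We will then push any essential sphere into $U$, and show that $U$
cannot contain one. The pushing depends on the next lemma. It is the usual
sweep-out argument, as in~\cite{rs} and \cite[Section 3]{johnson}.

\begin{Lem}
\label{sweeplem}
Let $M'\subset M$ be a compact submanifold whose boundary is empty or incompressible
in $M$. Let $F\times[-1,1]$ be a product neighborhood of a strongly irreducible
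Heegaard surface for $M'$, and write $F_t=F\times\{t\}$. Let $S\subset M$ be a
sphere in general position. Suppose each loop of $S\cap F_{-1}$ bounds a disk in the
compression body below $F_{-1}$, and each loop of $S\cap F_1$ bounds a disk in the
compression body above $F_1$. Then for some regular value $t$, every loop of
$S\cap F_t$ is trivial in $F_t$.
\end{Lem}

\begin{proof}
Suppose not. Give a regular value $t$ the label $1$ (respectively $2$) if some loop
of $S\cap F_t$ is essential in $F_t$ and bounds a disk in the compression body below
(respectively above) $F_t$.

Among the loops that are essential in $F_t$, take one that is innermost in $S$. It
bounds a disk whose interior meets $F_t\cup\partial M'$ only in loops that are
trivial in these surfaces. Removing them by disk exchanges gives a compressing disk
in one of the compression bodies. So every regular value has a label, and by strong
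irreducibility it has only one.

The label is $1$ at $t=-1$ and $2$ at $t=1$, so it changes at a critical level. The
critical point is a saddle, since a center does not affect the essential loops.
Because $S$ and $F$ are orientable, the loops just below a saddle can be isotoped in
$F$ to be disjoint from the loops just above it. This contradicts strong
irreducibility.
\end{proof}

\subsection*{Amalgamation}

A \textit{generalized Heegaard splitting} cuts $M$ along disjoint, closed, connected
\textit{thin surfaces} into connected pieces $M_1,\dots,M_m$. Each $M_i$ is split by
a \textit{thick surface} $\Sigma_i$ into compression bodies $V_i$ and $W_i$. Each thin
surface is a component of both $\partial_-W_i$ and $\partial_-V_j$ for some $i<j$. In
particular, $V_1$ is a handlebody. The \textit{amalgamation}~\cite{schultens} is the
Heegaard splitting obtained by reordering the handles so that all the 1-handles come
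before the 2-handles. It is independent of all choices, up to isotopy
\cite[Proposition 3.1]{lackenby}.

We will use the usual description of a spine for the amalgamation; compare
\cite[Section 1.2]{kr:both}. In each compression body $Q$, choose a graph $\Lambda_Q$
consisting of a vertex $v_Q$, some loops at $v_Q$, and one \textit{leg} from $v_Q$ to
each component of $\partial_-Q$, together with a product structure
\[
Q\setminus(\Lambda_Q\cup\partial_-Q)\cong\partial_+Q\times(0,1].
\]
Each leg in a $V_j$ ends on some $\partial_-W_i$. Extend it by a vertical arc across
$W_i$, followed by a vertical arc in $V_i$ that ends at $v_{V_i}$. Similarly, extend
each leg in a $W_i$ across the adjacent $V_j$ and on to $v_{W_j}$, keeping all of
these arcs disjoint. The extended graphs from the $V$'s form a spine of one
handlebody of the amalgamation, and those from the $W$'s form a spine of the other.
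Indeed, they are the cores of the 0- and 1-handles and the cocores of the 2- and
3-handles after the reordering, where we use one 0-handle or 3-handle at each $v_Q$.
Changing the graphs $\Lambda_Q$ or the product structures amounts to isotopies and
handle slides.

Now let $M$ be irreducible and not $S^3$. By Waldhausen's theorem~\cite{wald:sphere},
a reducible splitting of $M$ is stabilized (see \cite[Theorem 3.8]{schar:survey}). So
$\Sigma$ is obtained by $s\geq0$ stabilizations from an irreducible splitting
$\Sigma'$ of positive genus. We apply the following to $\Sigma'$; see~\cite{st} and
\cite[Theorem 3.4]{lackenby}.

\begin{Thm}[Scharlemann--Thompson]
\label{stthm}
An irreducible Heegaard splitting is the amalgamation of a generalized Heegaard
splitting in which each $\Sigma_i$ is strongly irreducible in $M_i$, and each thin
surface is incompressible in $M$ and has positive genus.
\end{Thm}

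From now on, ``thick'' and ``thin'' refer to this generalized splitting for
$\Sigma'$.

\subsection*{A spine for the irreducible splitting}

Add to each $\Lambda_Q$ one more leg, running vertically from $v_Q$ to $\partial_+Q$.
Arrange that the two legs ending on each thick or thin surface have the same
endpoint. The union is a graph $G$ which meets each of these surfaces once. Let $U_0$
be a regular neighborhood of $G$. It meets each thick or thin surface $F$ in a disk
$\Delta_F$, and we write $F^\circ=\overline{F\setminus\Delta_F}$. For each $Q$, the
manifold $\overline{Q\setminus U_0}$ is a product $(\partial_+Q)^\circ\times I$.

Let $\Gamma\subset G$ be the union of all the legs. Identify a neighborhood of
$\Gamma$ with $\Phi\times[-1,1]$, where $\Phi$ is a ribbon surface with core $\Gamma$.
We do this so that $U_0$ is obtained by attaching 1-handles for the loops in the $V$'s
to $\Phi\times\{-1\}$, and 1-handles for the loops in the $W$'s to $\Phi\times\{1\}$.
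Then $\Phi=\Phi\times\{0\}$ is properly embedded and $\pi_1$-injective in $U_0$.

Let $K_1'$ be $\Gamma\times\{-\frac12\}$ together with the loops in the $V$'s. Let
$K_2'$ be $\Gamma\times\{\frac12\}$ together with the loops in the $W$'s. Each loop is
attached at the corresponding copy of its vertex $v_Q$. The surface $\Phi$ separates
$K_1'$ from $K_2'$ in $U_0$.

Apart from valence-one vertices, $K'=K_1'\cup K_2'$ is a spine of $\Sigma'$. To see
this, contract the edge of $K_1'$ that crosses $\Sigma_i$ toward $V_i$, and contract
the edge of $K_2'$ that crosses $\Sigma_i$ toward $W_i$. This does not change the
regular neighborhoods. In each $Q$ we now see a copy of $\Lambda_Q$, some vertical
arcs ending at $v_Q$, and one arc from each component of $\partial_-Q$ to
$\partial_+Q$. These last arcs follow disjoint paths on the boundary of a neighborhood
of $\Lambda_Q\cup\partial_-Q$ and then leave vertically. So all the arcs are vertical
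for a suitable product structure, and we have the spine described above.

\subsection*{Stabilizing}

If $s=0$, put $U=U_0$ and add nothing to $K'$. Suppose $s>0$. Choose a collar
$\Sigma_1\times[0,2s+1]$ of $\Sigma_1=\Sigma_1\times\{2s+1\}$ in $V_1$ in which $U_0$,
$\Phi$ and $K'$ are vertical. Let $x=K_1'\cap\Sigma_1$ and $y=K_2'\cap\Sigma_1$.

Choose simple closed curves $a,b\subset\Sigma_1^\circ$ which cross once and are both
non-trivial in $\pi_1(V_1)$. For example, let $a$ cross a meridian of $V_1$ once and
let $b$ be its image under a Dehn twist along that meridian. Join $x$ to $a$ and $y$
to $b$ by disjoint arcs in $\Sigma_1$, called \textit{stems}. The stems should miss
$\Phi$, cross $\partial\Delta_{\Sigma_1}$ once each, and have interiors disjoint from
$a\cup b$. Let $a^*$ and $b^*$ be the curves together with their stems. For
$1\leq j\leq2s$, add $b^*\times\{j\}$ to $K_2'$ if $j$ is odd, and add $a^*\times\{j\}$
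to $K_1'$ if $j$ is even.

Each pair $b^*\times\{2i-1\}$, $a^*\times\{2i\}$ stabilizes the splitting once. Indeed,
consider the slab $\Sigma_1\times[2i-\frac32,2i+\frac12]$. The graph
$a^*\times\{2i\}$ is joined to the bottom of the slab by the vertical arc through $x$.
Slide the two ends of its loop down to the bottom, and then along $a^*$ until they are
close to the point $a\cap b$. This is possible because $a^*$ and $b^*$ have no other
common point. Do the same with $b^*\times\{2i-1\}$, using the top of the slab. Besides
the two vertical arcs, what remains is a small arch on the bottom that clasps a small
arch hanging from the top. These arches are spines for the stabilization of the trivial
splitting of the slab.

Thus, up to contracting edges, the enlarged graph is of the form described under
amalgamation, for the generalized splitting in which these $s$ slabs have been
inserted as extra pieces. Each slab contributes one cancelling pair of handles. The
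amalgamation is therefore $\Sigma'$ stabilized $s$ times, which is isotopic to
$\Sigma$.

For $1\leq j\leq2s$, let $U_j$ be the union of $U_0$ with the whole of $V_1$ below the
level $j+\frac12$, and put $U=U_{2s}$. Each $U_j$ is obtained from $U_0$ by attaching
a collar along part of its boundary, so it is a handlebody.

For every $s\geq0$, we finish by repeatedly deleting edges that end at valence-one
vertices. Call the result $K$. It lies in the interior of $U$ and is a spine of a
splitting isotopic to $\Sigma$. For every $Q$ we still have
$\overline{Q\setminus U}\cong(\partial_+Q)^\circ\times I$.

\subsection*{Twisting}

Let $D_1,\dots,D_r$ be disjoint, properly embedded disks in $U$, consisting of all the
$\Delta_F$ and of disks that cut each handlebody $U\cap Q$ into a ball. Define $L$ and
$K(n)$ as in Section~\ref{twistsect}. Then $L\subset\partial U$, and $K(n)=h_n(K)$ for
the homeomorphism $h_n$ of $U$ that twists $n_k$ times along $D_k$.

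\begin{Lem}
\label{spinelem}
For every $n$, the graph $K(n)$ is a spine of a splitting isotopic to $\Sigma$.
\end{Lem}

\begin{proof}
Push $D_k$ slightly, if necessary, so that it lies in the interior of some $Q$. A
vertical annulus in $\overline{Q\setminus U}$ extends it to a properly embedded disk in
$Q$. So the twist along $D_k$ extends to a homeomorphism of $Q$ that fixes
$\partial_-Q$ and $U\cap\partial Q$. Replacing $K\cap Q$ by its image changes only the
graph $\Lambda_Q$ and the product structure. When $Q=V_1$, it also replaces the $s$
stabilized slabs by another such collection of slabs parallel to $\Sigma_1$. None of
this changes the isotopy class of the amalgamation.
\end{proof}

\begin{Lem}
\label{pushlem}
If there is a $K(n)$-essential sphere disjoint from $L$, then there is one in $U$.
\end{Lem}

\begin{proof}
Let $S$ be $K(n)$-essential and disjoint from $L$. Because the $D_k$ cut $U$ into
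balls, the following holds:
\begin{itemize}
\item[$(*)$] Each loop of $S\cap\partial U$ lies in one compression body $Q$ and bounds
a disk in $U\cap Q$.
\end{itemize}

Let $F$ be a thin surface. Since $F$ is incompressible, each loop of $S\cap F^\circ$ is
trivial in $F$. So it either bounds a disk in $F^\circ$ or is parallel to
$\partial F^\circ$. Remove the loops of the first kind by Lemma~\ref{surgerylem},
starting with an innermost one. Then isotope $S$ near $F^\circ$ so as to push the loops
of the second kind across $\partial F^\circ$ into $U$. This isotopy misses $K(n)$. For
each such loop it creates two loops of $S\cap\partial U$, parallel to $\partial\Delta_F$
and on opposite sides of it, so $(*)$ still holds. In this way we make $S$ disjoint from
$F^\circ$ for every thin $F$.

Next identify $\overline{M_i\setminus U}$ with $\Sigma_i^\circ\times[-1,1]$, in such a
way that $\partial\Sigma_i^\circ\times[-1,1]$ is a narrow annulus around
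$\partial\Delta_{\Sigma_i}$ disjoint from $S$. Capping off the interior levels with
parallel copies of $\Delta_{\Sigma_i}$ gives a family of Heegaard surfaces for $M_i$
parallel to $\Sigma_i$. By $(*)$ and the previous step, $S$ meets a level near $-1$ in
loops that bound disks below it, and meets a level near $1$ in loops that bound disks
above it. Lemma~\ref{sweeplem} gives a level $t_i$ at which all the loops are trivial in
the closed surface.

Treat this level as we treated the thin surfaces, so that $S$ becomes disjoint from
$\Sigma_i^\circ\times\{t_i\}$. Outside $M_i$, this can only discard parts of $S$. We may
therefore do the same for each $i$ in turn.

Among the $K(n)$-essential spheres that miss all the thin $F^\circ$ and all the
$\Sigma_i^\circ\times\{t_i\}$, choose $S$ with $|S\cap\partial U|$ minimal. Suppose $S$
meets $\partial U$, and let $P$ be a component of $\overline{S\setminus U}$. By symmetry,
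we may assume that $P$ lies in $\Sigma_i^\circ\times[-1,t_i]$. This is a collar on the
surface
\[
R=(\Sigma_i^\circ\times\{-1\})\cup(\partial\Sigma_i^\circ\times[-1,t_i]),
\]
which contains $\partial P$. The intersection of $S$ with this collar is incompressible,
since otherwise Lemma~\ref{surgerylem} would reduce $|S\cap\partial U|$. So $P$ is
parallel to a planar subsurface $P'\subset R$.

Each thin $F^\circ$ in $R$ is connected, misses $\partial P'$ and is not planar. Hence it
misses $P'$, and $P'\subset\partial U$. Pushing the region between $P$ and $P'$ into $U$
reduces $|S\cap\partial U|$, a contradiction. Thus $S$ misses $\partial U$. Since it
meets $K(n)$, it lies in $U$.
\end{proof}

\begin{Lem}
\label{nonelem}
For every $n$, there is no $K(n)$-essential sphere in $U$.
\end{Lem}

\begin{proof}
The argument takes place in $U$. We transport the construction by $h_n$ and keep the
same notation for the images of $U_j$, $\Phi$, the curves and the stems.

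Suppose $S\subset U_j$ is $K(n)$-essential and $j\geq1$. Let $c\times\{j\}$ be the curve
added at level $j$, where $c$ is $a$ or $b$. Let $N(c)$ be a narrow annular neighborhood
of $c$ in $\Sigma_1^\circ$, and let $A$ be the frontier in $U_j$ of the solid torus
\[
Z=N(c)\times[j-\tfrac14,j+\tfrac12].
\]
Then $A$ is a properly embedded annulus which meets $K(n)$ in one point, on the stem. Its
core is non-trivial in $\pi_1(V_1)$, which is a free factor of $\pi_1(U_j)$. So every loop
of $S\cap A$ bounds a disk in $A$. Using Lemma~\ref{surgerylem} on innermost disks, we may
assume that $S$ misses $A$.

The solid torus $Z$ meets only one component of $K(n)$, so $S$ lies in $U_j\setminus Z$.
The closure of this set is $U_{j-1}$ with a collar attached along part of its boundary.
The collar meets $K(n)$ in a single vertical arc, which is part of the stem. Shrinking
the collar moves $S$ into $U_{j-1}$ by an isotopy that preserves $K(n)$.

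By induction, we may assume $S\subset U_0$. Since $\Phi$ is $\pi_1$-injective in $U_0$,
every loop of $S\cap\Phi$ bounds a disk in $\Phi$, and these disks miss $K(n)$. By
Lemma~\ref{surgerylem} there is a $K(n)$-essential sphere in $U_0\setminus\Phi$. This is
impossible, because the two components of $K(n)$ meet $U_0$ on opposite sides of $\Phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{existprop}]
By Lemma~\ref{spinelem}, we can choose $n$ as in Proposition~\ref{twistprop}. If there
were a $K(n)$-essential sphere, there would be one disjoint from $L$. Lemma~\ref{pushlem}
would then give one in $U$, contradicting Lemma~\ref{nonelem}. An ambient isotopy takes
$K(n)$ to the required spine of $\Sigma$.
\end{proof}

\section{Proof of the Main Theorem}
\label{lastsect}

The statement about $S^3$ is part of Lemma~\ref{cyclelem}, so assume $M\neq S^3$. Part (1)
is the combination of Propositions~\ref{knottedprop} and~\ref{unknottedprop}.

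For (3), suppose some spine $K$ is locally unknotted. By (1) there is no $K$-essential
sphere, so $M$ is irreducible by Proposition~\ref{unknottedprop}. Conversely, if $M$ is
irreducible then the spine given by Proposition~\ref{existprop} is locally unknotted by
(1).

For (2), suppose first that $\Sigma$ is strongly irreducible and that $S$ is $K$-essential
for some spine $K$. Apply Lemma~\ref{sweeplem} with $M'=M$, taking $F\times[-1,1]$ to be
the exterior of $K$. This gives a level surface that meets $S$ only in trivial loops. By
Lemma~\ref{surgerylem}, some $K$-essential sphere misses this surface. That is impossible,
since the surface separates $K_1$ from $K_2$. So every spine is locally unknotted by (1),
which recovers the theorem of~\cite{johnson}.

Finally, suppose $\Sigma$ is weakly reducible. If its genus is at least two, it has a
locally knotted spine by Proposition~\ref{tripodprop}. If its genus is one then
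$M=S^1\times S^2$, and every spine is locally knotted by (3). \qed

\end{document}
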